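\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\mA}{\mathbb{A}}\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mF}{\mathbb{F}}\newcommand{\mG}{\mathbb{G}}
\newcommand{\sO}{\mathcal{O}}\newcommand{\sM}{\mathcal{M}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\UP}{\mathfrak{U}_{\mP}^{13}}
\newcommand{\UA}{\mathfrak{U}_{\mA}^{14}}
\newcommand{\hx}{\widehat{x}}\newcommand{\hq}{\widehat{q}}
\newcommand{\hS}{\widehat{S}}\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Proj}{Proj}

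\title[Prime $\mQ$-Fano threefolds of No.~20544]{Classification of prime
$\mQ$-Fano threefolds of No.~20544 via key varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takagi obtained examples of prime $\mQ$-Fano $3$-folds of No.~20544 as
linear sections of a key variety $\UP\subset\mP(1^{15},2^2,3)$. We classify
all $\mQ$-factorial prime $\mQ$-Fano $3$-folds with these numerical
invariants, with no assumption of generality, quasi-smoothness or
codimension. Each is a linear section of $\UP$, an explicit limit of such
sections, or a weighted complete intersection in a second key variety.
All three cases occur. In Part~1 we find a normal form for the
anticanonical ring. In Part~2 we deduce the classification and show that
there are exactly two prime deformation families, of dimensions $22$ and
$23$. All members of the first are rational, and a general member of the
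second is not. We also prove that $\UP$ is the maximal extension of each
of its $\mQ$-Fano $3$-fold sections.
\end{abstract}

\maketitle
{\small\tableofcontents}

2020 \textit{Mathematics subject classification}: 14J45, 14E08, 13H10

\section{\textbf{Introduction}}

\subsection{The classification problem}

We work over $\mC$. A \emph{$\mQ$-Fano $3$-fold} is a projective $3$-fold
$X$ with terminal singularities and with $-K_X$ ample. As in \cite{T1}, it
is \emph{prime} if every $\mQ$-Cartier Weil divisor is numerically an
integral multiple of $K_X$. Its \emph{codimension} is the minimal number of
generators of its anticanonical ring, minus $4$. We call it
\emph{quasi-smooth} if it has only quotient singularities. It is \emph{of
No.~20544} in \cite{GRDB} if $h^0(-K_X)=5$ and its basket is
$\{\frac12(1,1,1),\frac13(1,1,2)\}$. In this case $(-K_X)^3=31/6$.

In codimension $4$, two topologically distinct prime families are expected
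for each of $143$ Hilbert series; see \cite[Subsec.~1.1]{T3} for a recent
account. Many examples come from the Tom and Jerry unprojections
\cite{Pa,BKR} and from cluster varieties \cite{CD}. For No.~20544 there
are examples from the $C_2$-cluster variety, and Takagi
\cite[Thm.~1.1]{T1} gave examples as linear sections of a variety $\UP$
defined by a Freudenthal triple system. These are existence results. They
leave open whether there are further families, and which $3$-folds a given
key variety produces. Answers to such questions are due to Mukai \cite{Mu}
for smooth prime Fano $3$-folds, and to Takagi \cite{T2} for several
classes of Gorenstein index $2$. We answer both questions for No.~20544.

\subsection{Two key varieties}

For vectors with two entries, put $[a,b]=a_1b_2-a_2b_1$. Let $A,B,C$ be
$2\times2$ matrices with $A,B$ traceless, and let $C_1,C_2$ be the columns
of $C$. Put $\hx={}^t(x_1,x_2)$, $\alpha_1=A\hx+x_3C_1$ and
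$\alpha_2=B\hx+x_3C_2$. Takagi's variety $\UA\subset\mA^{18}$ has the
equations
\begin{equation}\label{eq:U}
\begin{gathered}
y_1\alpha_1+y_2\alpha_2+y_3\hx=0,\\
ty_1=[\alpha_2,\hx],\quad ty_2=[\hx,\alpha_1],\quad
ty_3=[\alpha_1,\alpha_2],\\
sx_i=g_i\ \ (i=1,2,3),\quad st=g_4.
\end{gathered}
\end{equation}
The polynomials $g_i$ are given in \cite[Secs.~3, 4]{T1}. With coefficients
depending on $A,B,C$, the first three are quadratic in $y$, and $g_4$ is
bilinear in $x$ and $y$. Moreover $g_3=y_3^2+\det(y_1A+y_2B)$. The variety
$\UP$ is obtained by giving $y_3,t,s$ the weights $2,2,3$ and the other
coordinates weight $1$. We call $X$ a \emph{linear section} of $\UP$ if its
anticanonical ring is the quotient of the coordinate ring of $\UA$ by ten
forms of weight $1$.

The second key variety is a specialization of Tom. For a traceless
$2\times 2$ matrix $G$ and $\hq={}^t(q_1,q_2)$, its equations in $\mA^{12}$
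are
\begin{equation}\label{eq:T}
\begin{gathered}
(q_3+y_1G)\hx=x_3\hq,\\
tx_3=[G\hx,\hx],\quad ty_1=[\hq,\hx],\quad tq_3=[G\hx,\hq],\\
s\hx=(q_3-y_1G)\hq,\quad sx_3=q_3^2+y_1^2\det G,\quad st=[G\hq,\hq].
\end{gathered}
\end{equation}

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $X$ be a $\mQ$-factorial prime $\mQ$-Fano $3$-fold of No.~20544. Then
$X$ is anticanonically embedded in $\mP(1^5,2^2,3)$, and one of the
following holds.
\begin{enumerate}
\item[$({\rm U})$] $X$ is a linear section of $\UP$.
\item[$({\rm S})$] $X$ is a limit of linear sections of $\UP$, and $|-K_X|$
has a base curve of degree $1/6$. It is given by a datum of type $1$ with
$\lambda=0$ in the sense of Definition \ref{def:datum}.
\item[$({\rm T})$] $X$ is defined by \eqref{eq:T}, where the entries of $G$
are replaced by forms of weight $1$ and the $q_i$ by forms of weight $2$.
\end{enumerate}
Each case occurs with $X$ quasi-smooth. Case $({\rm U})$ holds if and only
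if every member of $|-K_X|$ is quasi-smooth at one or both of the two
non-Gorenstein points. This fails in cases $({\rm S})$ and $({\rm T})$.
\end{thm}

So the direct analogue of Mukai's theorem is false for $\UP$, even for
quasi-smooth deformations of its sections.

\begin{thm}\label{thm:fam}
\begin{enumerate}[$(1)$]
\item The $\mQ$-Fano $3$-folds of No.~20544 and of codimension $4$, with
any Picard number, form exactly three irreducible families
$\sM_0,\sM_1,\sM_2$. No two of these are deformation equivalent.
\item The members of $\sM_0$ and $\sM_1$ are prime, and those of $\sM_2$
are not. Every prime $\mQ$-Fano $3$-fold of No.~20544, $\mQ$-factorial or
not, deforms to a member of $\sM_0$ or $\sM_1$. As stacks, $\dim\sM_0=23$
and $\dim\sM_1=22$.
\item The linear sections of $\UP$ form a dense open subset of $\sM_1$.
Every member of $\sM_1$ is rational. A general member of $\sM_0$ is
irrational.
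\end{enumerate}
\end{thm}

The general members of these families are Tom or Jerry unprojections in
the sense of \cite{BKR}, and we do not claim their first construction. The
point is that the list is complete. The last result shows that the
dimension $14$ of $\UA$ is optimal.

\begin{thm}\label{thm:max}
Let $R$ be the anticanonical ring of a $\mQ$-Fano $3$-fold of No.~20544
which is a linear section of $\UP$. Let $\wt R$ be a nonnegatively graded
$\mC$-algebra with a regular sequence $l_1,\dots,l_n$ of degree $1$ such
that $\wt R/(l_1,\dots,l_n)\simeq R$. Then $\Proj\wt R$ is a cone, possibly
with empty vertex, over the intersection of $\UP$ with hypersurfaces of
weight $1$. If the vertex is empty, then $\dim\wt R\le14$.
\end{thm}

\subsection{Structure of the paper}

In Section \ref{sec:K3} we study anticanonical surfaces and show that the
weighted blow-up of the point of index $3$ is a weak Fano $3$-fold. In
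Section \ref{sec:ring} we describe its anticanonical model by Pfaffians
and obtain the normal form. In Section \ref{sec:key} we compare the normal
form with \eqref{eq:U} and \eqref{eq:T}. Section \ref{sec:fam} treats
existence, deformations and rationality. Theorem \ref{thm:max} is proved
in Section \ref{sec:max}.

\subsection{Remaining questions}

We do not classify non-prime $3$-folds of codimension greater than $4$.
For prime $3$-folds of codimension greater than $4$, which cannot be
$\mQ$-factorial, we determine only the deformation type. We also leave open
whether every quasi-smooth member of $\sM_0$ is irrational.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $X$ is a $\mQ$-Fano $3$-fold of No.~20544, $H=-K_X$, and
$R=\bigoplus_n H^0(X,nH)$. By Riemann--Roch \cite{Re}, $R_1,R_2,R_3$ have
dimensions $5,17,42$. The closure of the image of the map given by $|H|$
is $W\subset\mP^4$.
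\item A non-Gorenstein terminal point which is not a cyclic quotient
contributes to the basket either two points of the same index or a point
of index $4$ \cite{Re}. So the non-Gorenstein points of $X$ are cyclic
quotient points $p_r$ of type $\frac1r(1,1,r-1)$, $r=2,3$.
\item $Y_r\to X$ is the blow-up of $p_r$ with these weights. Its
exceptional divisor $E_r$ has discrepancy $1/r$, and $E_2^3=4$,
$E_3^3=9/2$. For $0\ne g\in R_n$ we have
$\ord_{E_r}g\equiv n/r \pmod{\mathbb Z}$.
\item A member of $|H|$ is \emph{quasi-smooth at $p_r$} if its preimage in
the index one cover is smooth there. Equivalently, its order along $E_r$
is $1/r$. The sections of larger order form a subspace $V_r\subset R_1$.
\end{itemize}

\part{The anticanonical ring}

\section{\textbf{Anticanonical surfaces}}\label{sec:K3}

\subsection{An indecomposability condition}

The following is a version of Mukai's indecomposability condition:
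\begin{equation}\tag{$*$}
|H|\text{ has no fixed component, and $W$ lies on no singular quadric.}
\end{equation}

\begin{lem}\label{lem:star}
Condition $(*)$ holds if $X$ is $\mQ$-factorial and prime, or if $X$ has
codimension at most $4$.
\end{lem}

\begin{proof}
In the first case every member of $|H|$ is a prime divisor. This excludes
fixed components. It also excludes nontrivial relations $l_1l_2=l_3l_4$
with $l_i\in R_1$, and so quadrics of rank at most $4$.

In general, $R$ needs five generators of degree $1$ and
$2+\dim\ker(\Sym^2R_1\to R_2)$ generators of degree $2$. It also needs a
generator not vanishing at $p_3$, whose degree is a multiple $3j$ of $3$.
If there are at most eight generators, then $W$ lies on no quadric and
$\Bs|H|\subset\mP(2,2,3j)$. A fixed component would be this whole plane.
Then all sections of odd degree would vanish on a curve in $X$, whereas
their only common zero is $p_2$.
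\end{proof}

\emph{We assume $(*)$ for the rest of Part 1.} Let $\pi\colon\wt X\to X$ be
a log resolution of $|H|$ dominating $Y_2$, $Y_3$ and the blow-up of each
base curve. For general $S\in|H|$ write
\[
\pi^*S=\wt S+F,\qquad K_{\wt X}=\pi^*K_X+\Delta .
\]
Here $|\wt S|$ is free, $F$ and $\Delta$ are effective and exceptional, and
$\Delta-F\sim K_{\wt X}+\wt S$ is integral. Let $\wt X\to T\to W$ be the
Stein factorization.

\begin{lem}\label{lem:dimW}
We have $\dim W\geq2$, so $\wt S$ is irreducible. If $\dim W=2$, then a
general member of $|\sO_T(1)|$ is an irrational curve.
\end{lem}

\begin{proof}
We have $H^1(\sO_T)\subset H^1(\sO_{\wt X})=0$ and $h^0(\sO_T(1))=5$. If
$T$ is a curve, it is rational of degree $4$, and $h^0(\sO_T(2))=9$. If $T$
is a surface with rational curve sections, these have degree $3$, and
$h^0(\sO_T(2))\le5+7$. In both cases $W$ lies on a pencil of quadrics, and
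a pencil has a singular member.
\end{proof}

\subsection{A general anticanonical surface}

\begin{prop}\label{prop:K3}
A general $S\in|H|$ is quasi-smooth at $p_2$ and $p_3$, and is a K3 surface
with Du Val singularities.
\end{prop}

\begin{proof}
Steps 1 and 3 use the vanishing argument familiar from the Gorenstein case
(cf.~\cite{Am}). Let $\Sigma\subset X$ be the subscheme defined by the
multiplier ideal $\mathcal I=\pi_*\sO(\Delta-F)$. It has dimension at most
$1$.

\smallskip
\noindent\emph{Step 1: an irreducible curve along which $S$ is singular is
smooth.} By relative vanishing and Serre duality, $H^2(X,\mathcal I)$ is
dual to $H^1(\wt X,\sO(-\wt S))$. This is zero because $\wt S$ is
connected. Hence $H^1(\sO_\Sigma)=0$, and every irreducible curve in
$\Sigma$ is isomorphic to $\mP^1$. If $S$ has multiplicity $m\ge2$ along a
curve, its blow-up has coefficient $1-m<0$ in $\Delta-F$. So the curve lies
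in $\Sigma$.

\smallskip
\noindent\emph{Step 2: $S$ is quasi-smooth at $p_r$.} Suppose that
$\mu=\ord_{E_r}S\ge1+1/r$. Let $\hS$ be the minimal resolution of the
normalization of the strict transform of $S$ on $Y_r$. Let $L$ and $E^*$ be
the pull-backs of $H$ and $E_r$ to $\hS$. Let $M$, $F_S$, $\Theta$ be the
push-forwards to $\hS$ of $\wt S'|_{\wt S}$, $F|_{\wt S}$,
$(F-\Delta)|_{\wt S}$, where $S'\in|H|$ is a second general member. Then
$M$ is nef, $\Theta$ is integral, and
\[
L\sim_\mQ M+F_S,\qquad \Theta\sim-K_{\hS},\qquad
F_S\ge\Theta\ge(\mu-1/r)E^*\ge E^*>0 .
\]
The lower bound for $\Theta$ is adjunction on $Y_r$: the different is
effective, and its crepant pull-back to the minimal resolution remains
effective. Since $L$ is nef,
\begin{equation}\label{eq:six}
M^2+\Theta\cdot M\le L\cdot M\le L^2=31/6<6 .
\end{equation}

The surface $\hS$ has Kodaira dimension $-\infty$. If $\dim W=2$, Lemma
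\ref{lem:dimW} shows that $M$ is a sum of at least $\deg W\geq 3$ fibers of
an irrational ruling. Then $\Theta\cdot M\ge6$, against \eqref{eq:six}. So
$\dim W=3$, and $M$ is an integral curve with $\sO_M(M)=\omega_M(\Theta)$
and $h^0(\sO_M(M))\ge3$. If $\Theta\cdot M>0$, then $h^1(\sO_M(M))=0$, and
\[
3\le\chi(\sO_M(M))=(M^2+\Theta\cdot M)/2,
\]
again against \eqref{eq:six}. Thus $M$ is disjoint from $\Theta$. It
follows that $p_a(M)\ge3$, $M^2\ge4$ and $E^*\cdot M=0$.

The divisor $\Xi=F_S-\mu E^*$ is effective. Since $L\cdot E^*=0$ and
$(E^*)^2=-\mu E_r^3$, we get
\[
E^*\cdot\Xi=\mu^2E_r^3\ge8,\qquad L\cdot\Xi=L^2-L\cdot M\le7/6 .
\]
To reach a contradiction we show that $E^*\cdot\Gamma\le6L\cdot\Gamma$ for
every irreducible curve $\Gamma\subset\hS$. If $\Gamma$ is contracted in
$X$, then $E^*\cdot\Gamma\le0$. Otherwise $\Gamma$ maps with some degree
$d$ onto a curve $\Gamma_X\subset X$, and $6L\cdot\Gamma\ge d$ because $6H$
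is Cartier. There are three cases.
\begin{itemize}
\item $\Gamma\subset\Theta$. Then $S$ is singular along $\Gamma_X$, so
$\Gamma_X$ is smooth. If it passes through $p_r$, choose a function on $X$
restricting to a local parameter of $\Gamma_X$ there. This function has
order at least $1$ along $E_r$. So the strict transform of $\Gamma_X$ has
intersection number at most $1$ with $E_r$, and $E^*\cdot\Gamma\le d$.
\item $\Gamma\not\subset\Theta$ and $\Theta\cdot\Gamma\le1$. Then
$E^*\cdot\Gamma\le1$.
\item $\Gamma\not\subset\Theta$ and $\Theta\cdot\Gamma\ge2$. Then
$\Gamma^2\ge0$ by adjunction. So $\Gamma$ is nef, and
$E^*\cdot\Gamma\le L\cdot\Gamma$.
\end{itemize}

\smallskip
\noindent\emph{Step 3: $\Sigma$ is empty.} By Step 2, $(X,S)$ is plt near
$p_2,p_3$. So the integral divisor $\Delta-F$ is effective over a
neighborhood of these points, and they do not lie in $\Sigma$. Consider
\[
\pi_*\sO(K_{\wt X}+\wt S+\lceil\pi^*S\rceil)\simeq
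\pi_*\sO(\wt S+\lceil\Delta\rceil)\subset\sO_X(S).
\]
This subsheaf equals $\sO_X(S)$ near $p_2,p_3$ and $\mathcal I\sO_X(S)$
elsewhere. It contains all global sections of $\sO_X(S)$, and its $H^1$ is
zero by Kawamata--Viehweg vanishing. Hence $H^0(\sO_\Sigma(S))=0$. But $S$
is ample and is Cartier near $\Sigma$, so
$\chi(\sO_\Sigma(S))\ge\chi(\sO_\Sigma)=h^0(\sO_\Sigma)$. Therefore
$\Sigma=\emptyset$.

So $(X,S)$ is plt, and $S$ is normal and klt with $K_S\sim0$. Finally
$H^1(\sO_S)=0$, since $H^1(\sO_X)=H^2(\sO_X(K_X))=0$.
\end{proof}

\subsection{The blow-up of the point of index three}

Put $Y=Y_3$ and $E=E_3$. The minimal resolution $\hS$ of $S$ maps to $Y$.
Let $L$ and $L'$ be the pull-backs of $H$ and $-K_Y$ to $\hS$. Let
$l,l'\in R_1$ define $S$ and a second general member. Write the divisor of
$l'$, as a section of $L'$, as $M+\Xi$, where $M$ is the moving part.

\begin{prop}\label{prop:nef}
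The divisor $-K_Y$ is nef, and $(-K_Y)^3=5$. The divisor $2\Xi$ is
integral, $M\cdot\Xi=1$ and $L'\cdot\Xi=0$. The curve $M$ is smooth and
non-hyperelliptic of genus $3$. The variety $W$ is a hypersurface of degree
at least $4$.
\end{prop}

\begin{proof}
There is one exceptional curve $\Gamma_0$ over $p_2$. There are two,
$\Gamma_1$ and $\Gamma_2$, over $p_3$, and we let $\Gamma_2$ be the one
contracted in $Y$. The toric description of these points gives
\[
L=D+\tfrac12\Gamma_0+\tfrac13\Gamma_1+\tfrac23\Gamma_2,\qquad
L'=D+\tfrac12(\Gamma_0+\Gamma_2),
\]
with $D$ integral. Hence $D\cdot\Gamma_0=D\cdot\Gamma_2=1$,
$D\cdot\Gamma_1=0$, $D^2=4$ and $L'^2=5$. Also $H^0(D)=R_1/\mC l$ has
dimension $4$, and $M$ is the moving part of $|D|$. A K3 surface has no
irrational pencil, so $\dim W=3$ by Lemma \ref{lem:dimW}. Thus $M$ is nef
and big, and $M^2=4$ by Riemann--Roch. The system $|M|$ is free by
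\cite{SD}.

Let $\Gamma$ be an irreducible curve with $D\cdot\Gamma<0$. It is a fixed
$(-2)$-curve different from the $\Gamma_i$. From
$\chi(D-\Gamma)\le h^0(D-\Gamma)=4$ we get $D\cdot\Gamma=-1$. Let $\Gamma'$
be $\Gamma_0$ or $\Gamma_1+\Gamma_2$. Then $D\cdot(\Gamma+\Gamma')=0$, so
$(\Gamma+\Gamma')^2<0$ by the Hodge index theorem. This means
$\Gamma\cdot\Gamma'\le1$. Now $L\cdot\Gamma\ge0$ forces
$\Gamma\cdot\Gamma_0=\Gamma\cdot\Gamma_2=1$, and so $L'\cdot\Gamma=0$.
Since $L'\cdot\Gamma_0=L'\cdot\Gamma_2=0$ as well, $L'$ is nef. The strict
transform of $S$ belongs to $|-K_Y|$, so $-K_Y$ is nef.

We have $\Xi=(D-M)+\frac12(\Gamma_0+\Gamma_2)$ and
$5=L'^2=4+M\cdot\Xi+L'\cdot\Xi$. If $D=M$, then $M\cdot\Xi=1$. If $D\ne M$,
then $M\cdot(D-M)\ge1$ by the Hodge index theorem. In both cases
$M\cdot\Xi=1$ and $L'\cdot\Xi=0$, and some component of $\Xi$ has degree
$1$ with respect to $M$.

This component lies over $\Bs|H|$. So the image of $\pi^{-1}(\Bs|H|)$ in
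$W$, which has dimension at most $2$, has a line in its general hyperplane
section. Hence $W$ contains a plane, and lies on no smooth quadric. By
$(*)$, the map $\Sym^2R_1\to R_2$ is injective.

The space $R_1/\langle l,l'\rangle$ is $H^0(K_M)$. A quadratic form in
$H^0(\hS,M)$ vanishing on $M$ is $l'$ times an element of $H^0(\hS,M)$. So
a quadratic relation in $H^0(K_M)$ would lift to one in $R_1$. Therefore
$M$ is not hyperelliptic. A general plane section of $W$ contains its
canonical image, a quartic.
\end{proof}

\section{\textbf{A normal form}}\label{sec:ring}

\subsection{The Pfaffian subring}

Let $R'=\bigoplus_nH^0(Y,-nK_Y)$, so that
$R'_n=\{g\in R_n\mid\ord_Eg\ge n/3\}$. Since $-K_Y$ is nef and big, $R'$
is a normal Gorenstein domain with canonical module $R'(-1)$, by vanishing
and \cite{Wa}. The basket of $Y$ consists of two points
$\frac12(1,1,1)$. By Riemann--Roch, the Hilbert series of $R'$ is
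\begin{equation}\label{eq:hilb}
\frac{1-\tau^4}{(1-\tau)^5}+\frac{2\tau^2}{(1-\tau)^3(1-\tau^2)}
=1+5\tau+17\tau^2+41\tau^3+\cdots .
\end{equation}
Let $P=\mC[x_1,x_2,x_3,y_1,y_2,y_3,t]$, where $y_3,t$ have weight $2$ and
the other variables have weight $1$. Put
\[
(\xi_1,\dots,\xi_4)=(x_1,x_2,x_3,t),\qquad I=(\xi_1,\dots,\xi_4).
\]
We also write $I$ for its image in a quotient of $P$.

Let $e_1,\dots,e_4$ be a basis of $\mC^4$. For $z\in P_1\otimes\mC^4$ and
$N\in P_2\otimes\wedge^2\mC^4$, let $J(z,N)$ be the ideal generated by the
entries of $z\wedge N$ and $N\wedge N$:
\begin{align}
&z_iN_{34}-z_3N_{i4}+z_4N_{i3}\quad(i=1,2),\label{eq:P1}\\
&z_jN_{12}+z_1N_{2j}-z_2N_{1j}\quad(j=3,4),\label{eq:P2}\\
&N_{12}N_{34}-N_{13}N_{24}+N_{14}N_{23}.\label{eq:P3}
\end{align}
These are the Pfaffians of a $5\times5$ alternating matrix. The ideal is
unchanged by a change of basis of $\mC^4$, and by $N\mapsto N+v\wedge z$
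with $v\in P_1\otimes\mC^4$.

\begin{prop}\label{prop:Pf}
There is a presentation $R'=P/J(z,N)$ in which $I$ is the ideal of
elements $g\in R'_n$ with $\ord_Eg>n/3$.
\end{prop}

\begin{proof}
\emph{Generators.} By vanishing,
$R'/(l)=\bigoplus H^0(\hS,\lfloor nL'\rfloor)$. Put $\overline R=R'/(l,l')$.
Restriction to $M$ gives maps
$\overline R_n\to H^0(nK_M+\lfloor n\Xi|_M\rfloor)$. They are injective.
Indeed, if $g$ vanishes on $M$, then $g/l'$ is a section of $(n-1)L'$ with
poles at most along $\Xi$. It has no poles, since $\Xi$ is contracted by
the birational morphism defined by $L'$.

By \eqref{eq:hilb}, $\dim\overline R_n=4n-2+2\lfloor n/2\rfloor$ for
$n\ge2$. Put $\mathfrak d=2\Xi|_M$, an effective divisor of degree $2$. Then
$\overline R_1=H^0(K_M)$ and $\overline R_2=H^0(2K_M+\mathfrak d)$. Since
$M$ is a plane quartic, $\overline R_1^{\,n}=H^0(nK_M)$, of dimension
$4n-2$. The space $\overline R_2$ surjects onto
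$\sO_{\mathfrak d}(2K_M+\mathfrak d)$, and $|K_M|$ is free. So, for
$1\le j\le n/2$, the space
$\overline R_2^{\,j}\overline R_1^{\,n-2j}\subset H^0(nK_M+j\mathfrak d)$
surjects onto $\sO_{\mathfrak d}(nK_M+j\mathfrak d)$. Counting dimensions,
$\overline R$ is generated in degrees $1$ and $2$. Hence $R'=P/J$ for some
ideal $J$.

\emph{The ideal $I$.} Taking the part of weighted degree $n$ of
$g\in R'_n$, in orbifold coordinates at $p_3$, defines a homomorphism from
$R'$ to the coordinate ring of $E=\mP(1,1,2)$. The images of $l,l'$ are
independent, because $L'\cdot\Gamma_1>0$ and so $\Gamma_1\not\subset\Xi$.
Since $-K_Y$ is semiample, some generator, necessarily of degree $2$, does
not vanish at the singular point of $E$. So the homomorphism is onto, and
we can choose the variables so that its kernel is $I$.

\emph{Equations.} By \cite{BE}, $J$ is minimally generated by the
Pfaffians of an alternating matrix of odd size. If these have degrees
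$d_i$, the $(i,j)$ entry has degree $8-d_i-d_j$, and is zero unless this
number is positive. By \eqref{eq:hilb}, $J_2=0$ and $\dim J_3=4$. A degree
$d_i\ge5$ would give a zero row. So there are four cubics and an odd
number $m$ of quartics, and the matrix has an $m\times m$ zero block. If
$m\ge5$, the cubic Pfaffians vanish. If $m=3$, they are determinants of
linear forms, against $\deg W\ge4$. Thus $m=1$.
\end{proof}

\subsection{Unprojection}

We use the following case of \cite{KM,PR}. Let $J=J(z,N)\subset I$ have
height $3$, and put $R'=P/J$. Then $\Hom_{R'}(I,R')/R'\simeq(P/I)(-3)$. If
a generator sends $\xi_i$ to $g_i$, the \emph{unprojection}
\[
R'[s]/(s\xi_i-g_i\mid 1\le i\le4),\qquad\deg s=3,
\]
is Gorenstein, with canonical module generated in degree $1$. When $R'$ is
a domain, any fraction $s\notin R'$ of degree $3$ with $sI\subset R'$ is a
generator. The construction is the same if we add variables of weight $1$
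to $P$.

\begin{prop}\label{prop:unproj}
The ring $R$ is the unprojection of $I\subset R'$.
\end{prop}

\begin{proof}
Since $42>41$, there is $s\in R_3\setminus R'_3$. It has $\ord_Es=0$, so
$sI\subset R'$. Let $g\in R_n$ have order $n/3-j$ with $j>0$. Since $R'/I$
is the coordinate ring of $E$, the initial form of $g$ is that of $s^jg'$
for some $g'\in R'_{n-3j}$. By induction on $j$, $R'$ and $s$ generate $R$.
In a homogeneous relation $\sum a_js^j=0$ over $R'$, the top coefficient
lies in $I$, by comparing orders along $E$. So the relations
$s\xi_i=g_i$ reduce it to one of lower degree in $s$.
\end{proof}

\subsection{The three types}

\begin{defn}\label{def:datum}
Let $k\in\{0,1,2\}$. A \emph{datum of type $k$} is a pair $(z,N)$ with
\[
z\equiv\gamma u,\qquad N\equiv y_3\,e_3\wedge e_4+w\wedge u\pmod I .
\]
Here $u=u_3e_3+u_4e_4$ and $w=w_1e_1+w_2e_2$, and $u_j,w_i,\gamma$ are
forms in $y_1,y_2$ of degrees $k,\,2-k,\,1-k$ respectively. In particular
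$\gamma=0$ if $k=2$. We write $\lambda$ for the coefficient of $t$ in
$N_{12}$.
\end{defn}

\begin{thm}\label{thm:nf}
For a $\mQ$-Fano $3$-fold $X$ of No.~20544, the following are equivalent:
condition $(*)$ holds; $X$ has codimension $4$; $R$ is the unprojection
given by a datum of type $0$, $1$ or $2$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:star} and Propositions \ref{prop:Pf} and
\ref{prop:unproj}, it remains to normalize $(z,N)$. Modulo $I$ write
$z\equiv\bar z$ and $N\equiv y_3N_0+N'$, where $N_0$ is constant and
$\bar z,N'$ depend only on $y_1,y_2$. If $N_0=0$, then $y_3$ would be
transcendental over the subring generated by $R_1$. This is impossible, as
that subring already has dimension $4$.

Now use $J\subset I$. It gives $N_0\wedge N_0=0$, so we may take
$N_0=e_3\wedge e_4$. Changing $y_3$, we may assume $N'_{34}=0$. The
coefficients of $y_3$ in \eqref{eq:P1} and \eqref{eq:P3} give
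$\bar z_1=\bar z_2=N'_{12}=0$. The remaining conditions say that
\[
\operatorname{rank}\begin{pmatrix}\bar z_3&N'_{13}&N'_{23}\\
\bar z_4&N'_{14}&N'_{24}\end{pmatrix}\le1 .
\]
Since $\mC[y_1,y_2]$ is factorial, this matrix is
${}^t(u_3,u_4)\cdot(\gamma,w_1,w_2)$, with $u_3,u_4$ coprime forms of some
degree $k\le2$.
\end{proof}

In such a presentation, $p_3$ is the $s$-point, $y_1,y_2,y_3$ are orbifold
coordinates there, and $V_3=\langle x_1,x_2,x_3\rangle$.

\part{Key varieties and deformation families}

\section{\textbf{From the normal form to the key varieties}}\label{sec:key}

In this section $X$ has codimension $4$ and is given by a datum $(z,N)$.

\subsection{The role of $\lambda$}

\begin{lem}\label{lem:lambda}
\begin{enumerate}[$(1)$]
\item If $\lambda\ne0$, we may assume, keeping the type, that $N_{12}=t$,
$N_{34}=y_3$, and that the other entries of $N$ involve only variables of
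weight $1$. Then $V_2=\langle z_3,z_4\rangle$ has dimension $2$, and
$z_1,z_2$ are linearly independent.
\item If $\lambda=0$, then $\Bs|H|$ is the $(y_3,s)$-line $\mP(2,3)$, and
$V_2\cap V_3\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $N=y_3\,e_3\wedge e_4+tN_1+\cdots$. Where the variables of weight $1$
vanish, the only nonzero Pfaffian is $t(\lambda y_3+\kappa t)$, for some
$\kappa\in\mC$. Where $t\neq0$, the varieties $X$ and $\Proj R'$ coincide.
The only point of $X$ on the $(y_3,t)$-line is $p_2$.

(1) Adding a multiple of $t$ to $y_3$, we make $\kappa=0$. Then $N_1$ is
decomposable, and $N_1=\lambda e_1\wedge e_2$ after changing $e_1,e_2$ by
elements of $\langle e_3,e_4\rangle$. Take $N_{12}$ and $N_{34}$ as the new
$t$ and $y_3$. The $t$-point is $p_2$. The linear parts of the equations
there are $z_3,z_4,y_3$, and they are independent because the index one
cover is smooth. This determines $V_2$. If $z_1,z_2$ were dependent, a
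nonzero combination of the cubics \eqref{eq:P1} would involve only
variables of weight $1$, against $\deg W\geq 4$.

(2) We have $\kappa\ne0$, since otherwise $X$ would contain the
$(y_3,t)$-line. So $t=0$ on $\Bs|H|$, and $p_2$ is the $y_3$-point. Hence
all the $g_i$ vanish there, and the whole $(y_3,s)$-line lies in $X$. All
members of $|H|$ contain this curve, so their linear parts at $p_2$ span at
most two dimensions. Thus $\dim V_2\ge3$, while $\dim V_3=3$ and
$\dim R_1=5$.
\end{proof}

\subsection{Linear sections of $\UP$}

In the next lemma, $P$ may have additional variables of weight $1$.

\begin{lem}\label{lem:rec}
Suppose that $z=(x_1,x_2,y_1,y_2)$, $N_{12}=t$, $N_{34}=y_3$, and that the
other entries of $N$ involve only variables of weight $1$. Suppose that
$J=J(z,N)\subset I$ is prime of height $3$. Then, in suitable coordinates,
the unprojection is defined by \eqref{eq:U} with linear forms as the
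entries of $A,B,C$.
\end{lem}

\begin{proof}
By \eqref{eq:P1}, $(N_{i3},N_{i4})\equiv w_i(y_1,y_2)$ modulo $I$ for
linear forms $w_1,w_2$. After subtracting $(w_1e_1+w_2e_2)\wedge z$ from
$N$, we can write
\[
-{}^t(N_{14},N_{24})=A\hx+x_3C_1,\qquad {}^t(N_{13},N_{23})=B\hx+x_3C_2 .
\]
Adding $(v_3e_3+v_4e_4)\wedge z$ changes $A$ and $B$ by arbitrary scalar
matrices, so we make them traceless. Rename $N_{12},N_{34}$ as $t,y_3$.
The Pfaffians are now the first five equations of \eqref{eq:U}.

Put $s=g_1/x_1$ in the fraction field of $P/J$. By the description of the
$x_1$-chart in \cite[Subsec.~4.4]{T1}, all of \eqref{eq:U} then holds. So
$sI\subset P/J$. Moreover $s\notin P/J$, because
$sx_3=y_3^2+\det(y_1A+y_2B)\notin I$.
\end{proof}

\begin{prop}\label{prop:U}
The $3$-fold $X$ is a linear section of $\UP$ if and only if
$V_2\cap V_3=0$. In this case it is given by a datum of type $1$, and it is
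rational.
\end{prop}

\begin{proof}
Suppose that $V_2\cap V_3=0$. By Lemma \ref{lem:lambda}, $\lambda\ne0$ and
we can choose coordinates with $z=(x_1,x_2,y_1,y_2)$. Lemma \ref{lem:rec}
applies.

Conversely, let $X$ be a linear section. The locus $\{x=y=s=t=0\}$ is a
$\mP^9$ in $\UP$. If $x_1,x_2,x_3,y_1,y_2$ were dependent in $R_1$, then
$X$ would meet it. All of \eqref{eq:U} vanish to order $2$ along this
locus, so $X$ would have a Gorenstein point of embedding dimension $7$. But
Gorenstein terminal $3$-fold points are hypersurface singularities. So
these five forms are a basis of $R_1$. The equations at the $s$-point and
the $t$-point give $V_3=\langle x_1,x_2,x_3\rangle$ and
$V_2=\langle y_1,y_2\rangle$.

By \eqref{eq:U}, $X$ is birational to $W$, which is the quartic
$[\hx,y_1\alpha_1+y_2\alpha_2]=0$. Its equation is $\Psi_1+\Psi_2$, with
terms of bidegrees $(3,1)$ and $(2,2)$ in $(x_1,x_2,x_3;y_1,y_2)$. If both
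are nonzero, the projection $W\dashrightarrow\mP^2\times\mP^1$ is
birational. Otherwise $W$ is birational to the product of $\mP^1$ and a
surface. That surface is rational, since $X$ is rationally connected
\cite{Zh}.
\end{proof}

\subsection{The second key variety}

\begin{prop}\label{prop:T}
If the datum has type $0$ and $z_1,\dots,z_4$ are linearly independent,
then $X$ is as in case $({\rm T})$.
\end{prop}

\begin{proof}
We may take $u=e_4$ and $z=(x_1,x_2,x_3,y_1)$. Then
$N_{12},N_{13},N_{23}\in I$. The variable $t$ occurs in one of these, since
otherwise \eqref{eq:P2} with $j=3$ would be a cubic vanishing on $W$.
Changing the basis $e_1,e_2,e_3$, we may assume that it occurs only in
$N_{12}$. Adding a suitable $v\wedge z$ with $v_4=0$, we get
${}^t(N_{13},N_{23})=G\hx$ with $G$ traceless. Rename $N_{12}$ as $t$, and
put $q_i=N_{i4}$. The Pfaffians are the first five equations of
\eqref{eq:T}.

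Let $g_1,\dots,g_4$ be the right-hand sides of the last four equations,
and put $s=g_3/x_3$. Multiplying the first line of \eqref{eq:T} by
$q_3-y_1G$ gives $s\hx=(q_3-y_1G)\hq$. Then $ty_1=[\hq,\hx]$ gives
$st=g_4$. It remains to show that $s\notin R'$.

Where $y_1\ne0$, the ideal $J$ is generated by the first line of
\eqref{eq:T} and $ty_1-[\hq,\hx]$. Regard these as three linear forms in
$\xi_1,\dots,\xi_4$. The maximal minors of their coefficient matrix are
$\pm y_1g_i$. The normal ring $R'$ is regular at the height one prime $I$,
so one of these minors is not in $I$. Hence some $g_i\notin I$, and
$s\notin R'$.
\end{proof}

\subsection{The $\mQ$-factorial prime case}

\begin{lem}\label{lem:indep}
If $X$ is $\mQ$-factorial and prime, then $z_1,\dots,z_4$ are linearly
independent.
\end{lem}

\begin{proof}
Otherwise $z_4=0$ in some basis, and $z_1N_{24}-z_2N_{14}$ is a minimal
generator of the prime ideal $J$. It is irreducible, so $z_1,z_2$ are
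independent. They define distinct prime divisors on $X$. Hence $z_1$
divides $N_{14}$ in $R$, and also in $P$, since $R_2=P_2$. This contradicts
irreducibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:star} and Theorem \ref{thm:nf}, $X$ is given by a datum
with $u_3,u_4$ coprime. By Lemma \ref{lem:indep}, $\gamma\ne0$, so the type
is $0$ or $1$. Type $0$ gives (T) by Proposition \ref{prop:T}. In case (T),
$V_2\cap V_3\ne0$ by Lemma \ref{lem:lambda}, since $z_3\in V_3$.

In type $1$, the forms $z_3,z_4$ are independent modulo $V_3$. By Lemma
\ref{lem:lambda} and Proposition \ref{prop:U}, we get (U) if $\lambda\ne0$.
If $\lambda=0$, we get a base curve of degree $1/6$, and
$V_2\cap V_3\ne0$. The criterion for (U) is Proposition \ref{prop:U}.
Section \ref{sec:fam} shows that every $3$-fold of type $1$ is a limit of
linear sections, and that all three cases occur.
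\end{proof}

\section{\textbf{The deformation families}}\label{sec:fam}

\subsection{Existence}

\begin{prop}\label{prop:exist}
In each of the following cases, the unprojection is the anticanonical ring
of a quasi-smooth $\mQ$-Fano $3$-fold of No.~20544.
\begin{enumerate}[$(1)$]
\item $(z,N)$ is a general datum of type $k$, for $k=0,1,2$.
\item $z=(x_1,x_2,y_1,y_2)$ and
$N=y_3\,e_3\wedge e_4+t(e_1\wedge e_3+e_2\wedge e_4)+N''$, where the
entries of $N''$ are general in $\langle x_1,x_2,x_3\rangle\cdot P_1$. This
datum has type $1$ and $\lambda=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider $\Phi=(z,N)\colon\mA^7\to\mC^4\oplus\wedge^2\mC^4$. Let $\mG$ be
the cone over ${\rm G}(2,5)$ in the target, so that $J$ defines
$\widehat Y=\Phi^{-1}(\mG)$. Let $\Lambda\simeq\mA^3$ be the zero set of
$I$. The spectrum $\widehat X$ of the unprojection maps isomorphically to
$\widehat Y$ outside $\Lambda$. We show that $\widehat X$ is smooth of
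dimension $4$ outside the origin. At a point of $\mG$ with $z\ne0$, the
$N$-directions span the normal space. At a nonzero point with $z=0$, they
span a line in it.

(1) Fix general $\gamma,u,w$, and vary the part of $\Phi$ with entries in
$I$. Let $N_1$ be the coefficient of $t$ in $N$.

\emph{Points with $x\ne0$.} The value of $\Phi$ at such a point is
arbitrary. By Bertini's theorem, a general $\Phi$ avoids $0$ and is
transversal to $\mG$ on this set.

\emph{Points with $x=0$ and $t\ne0$.} The value of $N$ is arbitrary, so
Bertini's theorem applies where $\gamma u\neq0$. The stratum $\gamma u=0$
is smooth of dimension at most $4$. On it, for general $N_1$, the form $N$
does not vanish and $N\wedge N$ vanishes transversally. At a point where
$N=a\wedge b$, it remains to check that the image $U_1$ of the linear map
$z$ surjects onto $\mC^4/\langle a,b\rangle$. For $k=0,1$ we have
$U_1=\mC^4$. For $k=2$, $U_1$ is a hyperplane, and failure means
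$N\in\wedge^2U_1$. This forces
$N_1\in\wedge^2U_1+\wedge^2\langle w,e_3,e_4\rangle$. That space has
dimension at most $5$, so it does not contain a general $N_1$. In
particular $J$ has height $3$.

\emph{Points $p\in\Lambda\setminus\{0\}$.} Here $\Phi(p)\ne0$, so
$\widehat Y$ is locally given by $Q\xi=0$ for a $3\times4$ matrix $Q$. If
$Q(p)$ has rank $3$, then $I$ is locally principal and $\widehat X$ has no
point over $p$. If the rank is $2$, we eliminate two of the $\xi_i$ and
call the others $\xi,\xi'$. Then $\widehat Y$ is a hypersurface
$a\xi+b\xi'=0$, and $\widehat X$ is given by
\begin{equation}\label{eq:loc}
s'\xi=b,\qquad s'\xi'=-a,
\end{equation}
for a local unprojection variable $s'$. This is smooth over $p$ if the
scheme $\{\operatorname{rank}Q\le2\}=\{a=b=0\}\subset\Lambda$ is smooth of
codimension $2$ at $p$.

On the $y_3$-axis the rank is $3$, because $z_1,z_2$ are independent and
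$\lambda\ne0$. Off the axis, the three $x$-columns of $Q(p)$ are arbitrary
as $\Phi$ varies. The $t$-column $c$ independently fills a subspace $U_p$
of dimension $1$ or $3$. In this linear space of matrices, rank $\le1$ has
codimension at least $5$. At a matrix of rank $2$, the linear space is
transversal to the locus of rank $2$, unless $c=0$ and $U_p$ lies in the
image. This exception has codimension $3$. For general $\Phi$, the bad
points of $\Lambda\setminus\{0\}$ therefore form a finite
$\mC^*$-invariant set, which must be empty. Generic smoothness gives the
required smoothness at the other points.

\emph{The $s$-axis.} The equations $s\xi_i=g_i$ show that $s,y_1,y_2,y_3$
are local coordinates.

Thus $\widehat X$ is normal and irreducible. The $\mC^*$-action on
$\widehat X\setminus\{0\}$ has two non-free orbits: the $s$-axis, and the
line $\lambda y_3+\kappa t=0$ in the $(y_3,t)$-plane. They give points
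$\frac13(1,1,2)$ and $\frac12(1,1,1)$ of the quotient $X$. Finally
$\sO_X(-K_X)=\sO_X(1)$ has five sections.

(2) Where $x\ne0$, the map $z$ is a submersion and the value of $N$ is
arbitrary, so Bertini's theorem applies. Where $x=0$, equation
\eqref{eq:P3} is $t^2=0$. On $\Lambda$, off the $y_3$-axis, the $x$-columns
of $Q$ are arbitrary and $c\ne0$, so the argument above applies.

Let $\mathfrak m$ be the ideal of the $y_3$-axis, and write
$N_{12}=\sum c_ix_i$. Near a nonzero point of the axis, \eqref{eq:P1}
eliminates $x_1,x_2$ as elements of $\mathfrak m\cdot(x_3,t)$. Then
\eqref{eq:P3} becomes $ax_3+bt$, with $a\equiv y_3c_3$ and $b\equiv-t$
modulo $\mathfrak m^2$. The linear parts of \eqref{eq:loc} are $s'x_3+t$
and $s't+y_3c_3$. They are independent for every value of $s'$, because
$c_3$ involves $y_1$. So $\widehat X\setminus\{0\}$ is smooth. Its non-free
orbits are the $s$-axis and the $y_3$-axis, and we conclude as before.
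\end{proof}

\subsection{The moduli stack}

Let $\sF$ be the moduli stack of $\mQ$-Fano $3$-folds of No.~20544. It is
smooth by \cite[Thm.~1.7]{Sa}, so its connected components are irreducible.
By \cite[Thm.~1.5]{Sa}, a $\mQ$-Fano $3$-fold with no point of type $cAx/4$
deforms to a quasi-smooth one. The points $p_2,p_3$ are rigid \cite{Sc},
and $R$ deforms flatly by vanishing. So both codimension $4$ and
$V_2\cap V_3=0$ are open conditions on $\sF$.

The Picard number $\rho(X)=b_2(X)$ is locally constant on $\sF$. Indeed,
the other singular points are isolated hypersurface singularities, whose
Milnor fibers are $2$-connected. Moreover, $X$ is prime if and only if
$\rho(X)=1$. For if $H\equiv mH'$ with $H'$ a $\mQ$-Cartier Weil divisor,
then $6H'$ is Cartier, so $6H'^3=31/m^3$ is an integer.

Let $\sM_k\subset\sF$ consist of the $3$-folds given by a datum of type
$k$. These data are parametrized by an affine space. Where $J$ has height
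$3$, the rings $P/J$ form a flat family, and so do their unprojections. The
data giving a $\mQ$-Fano $3$-fold of No.~20544 form an open subset, which
is nonempty by Proposition \ref{prop:exist}. Hence $\sM_k$ is irreducible.

\subsection{A general member of $\sM_0$}

Sarkisov links from Tom unprojections, including links to conic bundles,
are studied in \cite{Ca}. Here we write down a standard conic bundle
directly.

\begin{prop}\label{prop:M0}
A general member $X$ of $\sM_0$ is prime and irrational.
\end{prop}

\begin{proof}
By Lemma \ref{lem:lambda} and the proof of Proposition \ref{prop:T}, $X$ is
given by \eqref{eq:T} with $q_3=y_3$. The entries of $G$ and $\hq$ are
general forms in the variables of weight $1$.

\emph{Primeness.} The equation $y_1[G\hx,\hx]-x_3[\hq,\hx]$ of $W$ is a
general quartic in the ideal
\[
\mathfrak a_0=x_3(x_1,x_2)+y_1(x_1,x_2)^2 .
\]
Let $O\subset\mP^4$ be the complement of the planes $\{\hx=0\}$ and
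$\{x_3=y_1=0\}$. The quartics of $\mathfrak a_0$ embed $O$ in a projective
space. For a normal projective variety of dimension at least $4$,
restriction to a general member of a free ample linear system is an
isomorphism of class groups \cite[Thm.~1]{RS}. Applied to the normalized
closure of the image of $O$, this shows that $\Cl(W\cap O)$ is cyclic.

By \eqref{eq:T}, $W\cap O$ is isomorphic to an open subset of $X$. Its
complement has four pieces, each of dimension at most $1$.
\begin{itemize}
\item If $\hx\ne0$ and $x_3=y_1=0$, then $y_3=[G\hx,\hx]=[\hq,\hx]=0$.
\item If $\hx=0$ and $x_3\ne0$, then $t=0$ and $\hq=0$.
\item If $x=0$ and $t\ne0$, then $y_1=y_3=0$.
\item The locus $x=t=0$ consists of curves, by the proof of Proposition
\ref{prop:exist}.
\end{itemize}
So $\Cl(X)$ is cyclic, and $X$ is prime.

\emph{A conic bundle.} Let $\sigma$ and $f$ be the negative section and a
fiber of $\mF_1$. Take Cox coordinates $x_1,x_2,\eta,x_3$ of classes
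$f,f,\sigma,\sigma+f$. Consider the $\mP^3$-bundle over $\mF_1$ with fiber
coordinates $\zeta,y_1,y_2,m$, twisted by $-\sigma-f,0,0,f$. Substitute
$(\zeta\eta x_1,\zeta\eta x_2,\zeta x_3)$ for $x$ in the entries of $G$ and
$\hq$, and put $\varphi_1=[G\hx,\hx]$, $\varphi_2=[\hq,\hx]$. Define $Z$ by
\[
x_3m=\eta\varphi_1,\qquad y_1m=\varphi_2 .
\]
Setting $t=\zeta\eta m$ identifies $Z\cap\{\zeta\eta\ne0\}$ with
$X\cap\{\hx\ne0\}$.

Over any point of $\mF_1$, as $G$ and $\hq$ vary, $\varphi_1$ and
$\varphi_2$ are arbitrary linear and quadratic forms in $\zeta,y_1,y_2$.
Along $\eta=0$ the first equation eliminates $m$. So $Z$ is smooth where
$(\zeta,y_1,y_2)\ne0$, by Bertini's theorem. At the other points $m\ne0$
and $x_3=0$, and the equations eliminate $x_3$ and $y_1$.

Over $x_3\ne0$ the fiber is an arbitrary conic, and rank $\le1$ has
codimension $3$. Over the curve $x_3=0$, the form $\varphi_1$ is nowhere a
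multiple of $y_1$, as this has codimension $2$. So every fiber is a conic
of rank at least $2$, and the discriminant $\delta$ is smooth \cite{Be}. It
is cut out by the determinant of the quadratic equation bordered by the
linear one. Its class is
\[
3f+2(\sigma+2f)+2\sigma=4\sigma+7f .
\]
This class is ample, so $\delta$ is irreducible. It has genus $12$.

The divisor $\{\eta=0\}\subset Z$ is irreducible, because
$\sigma\not\subset\delta$. The divisor $\{\zeta=0\}$ meets $\{y_1=0\}$ only
in curves. On $y_1\ne0$ it is given by $x_3\varphi_2=\eta y_1\varphi_1$,
where $\varphi_2$ and $y_1\varphi_1$ are now coprime forms in
$\hx,y_1,y_2$. So it is irreducible too. Hence $\rho(Z)=3$, and
$Z\to\mF_1$ is a standard conic bundle.

\emph{Irrationality.} If $Z$ were rational, the Prym variety of the
associated double cover of $\delta$ would be a product of Jacobians
\cite{CG,Be}. For a smooth curve of genus $12$, this forces $\delta$ to be
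hyperelliptic or trigonal \cite{Sh}. But $K_\delta=2(\sigma+2f)|_\delta$ is
twice a very ample divisor. So every effective divisor of degree $3$
imposes independent conditions on $|K_\delta|$, and $\delta$ is neither.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fam}}

Let $\sF_k$ be the component of $\sF$ containing $\sM_k$. By Proposition
\ref{prop:U} and \cite[Thm.~1.1]{T1}, the linear sections of $\UP$ form a
nonempty open subset of $\sF$ contained in $\sM_1$, and the general one is
prime. They are therefore dense in $\sF_1$, and they are rational. In a
family of rationally connected projective $3$-folds, the rational fibers
form a countable union of closed subsets \cite{dFF}. So every member of
$\sF_1$ is rational.

By Proposition \ref{prop:M0}, $\sF_0\ne\sF_1$, and $\rho=1$ on both. A
general member of $\sM_2$ is quasi-smooth, hence $\mQ$-factorial, and its
four forms $z_i$ lie in $V_3$. By Lemma \ref{lem:indep} it is not prime, so
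$\rho\ge2$ on $\sF_2$. The three components are thus distinct. By Theorem
\ref{thm:nf}, $\sM_k$ is the whole codimension $4$ locus of $\sF_k$, and no
other component has a member of codimension $4$.

Any prime $X$ deforms to a quasi-smooth prime $3$-fold. This has
codimension $4$ by Lemma \ref{lem:star} and Theorem \ref{thm:nf}, so it
lies in $\sM_0\cup\sM_1$.

It remains to compute the dimensions. For general $X\in\sM_k$ with $k=0,1$,
the variety $W$ is a general quartic in $\mathfrak a_k$, where
\[
\mathfrak a_1=(y_1,y_2)(x_1,x_2)(x_1,x_2,x_3).
\]
The $3$-fold $X$ determines the subspaces $V_2$, $V_3$ and
$\langle x_1,x_2\rangle=\{l\in R_1\mid ly_3\in\Sym^3R_1\}$. Here $y_3$ is
determined, up to scalars and $\Sym^2R_1$, by its vanishing at $p_2$.

Conversely, let $O$ be the complement in $\mP^4$ of the planes defined by
$V_2$ and $\langle x_1,x_2\rangle$. Then $W\cap O$ is an open subset of
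$X$. Its complement contains no divisor, because all members of $|H|$ are
prime divisors. So $R=\bigoplus H^0(W\cap O,\sO(n))$.

Thus $\sM_k$ is generically the quotient of $\mP((\mathfrak a_k)_4)$ by the
subgroup of ${\rm PGL}_5$ preserving the three subspaces. Counting
monomials gives $\dim(\mathfrak a_0)_4=35$ and $\dim(\mathfrak a_1)_4=33$.
The subgroups have dimensions $11$ and $10$. So $\dim\sM_0=34-11=23$ and
$\dim\sM_1=32-10=22$. \qed

\medskip
This also completes the proof of Theorem \ref{thm:main}. Quasi-smooth prime
examples of (U), (S) and (T) are given, respectively, by a general member
of $\sM_1$, by Proposition \ref{prop:exist}\,(2), and by a general member
of $\sM_0$.

\section{\textbf{Maximality of $\UA$}}\label{sec:max}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Present $R$ as in Lemma \ref{lem:rec}, by the cubic Pfaffians
$f_1,\dots,f_4$, the quartic Pfaffian $f_5$, and $h_i=s\xi_i-g_i$. Since
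$l=(l_1,\dots,l_n)$ is a regular sequence, $\wt R$ is the quotient of
$P[s,l]$ by homogeneous lifts $\wt f_j,\wt h_i$, and every syzygy lifts.
Taking the coefficient of $s$ in $\wt h_i$ as the new $\xi_i$, we may
assume that $\wt h_i=s\xi_i-\wt g_i$ with $\wt g_i\in P[l]$. By degree,
$\wt f_1,\dots,\wt f_4$ do not involve $s$. The coefficient of $s$ in
$\wt f_5$ is some $l_0\in\langle l\rangle$.

The syzygies among the $f_j$ are generated by one of degree $4$ and four
of degree $5$. The first lifts to a syzygy among the cubics. In the other
four, the coefficients of $f_5$ are $z_1,\dots,z_4$. The coefficient of $s$
in their lifts gives
\[
\wt z_jl_0+m_1x_1+m_2x_2+m_3x_3=0,
\]
where $m_i\in\langle l\rangle$ is the coefficient of $\wt h_i$ and
$\wt z_j\equiv z_j$ modulo $l$. Since $z_3=y_1$, we get $l_0=0$, and then
all $m_i=0$. So all syzygies among the $f_j$ lift to syzygies among the
$\wt f_j$. Hence $l$ is a regular sequence on $\wt R'=P[l]/(\wt f_j)$, with
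quotient $R'$.

Thus $\wt R'$ is a Gorenstein domain of codimension $3$. By \cite{BE}, its
ideal is $J(\wt z,\wt N)$ for some pair $(\wt z,\wt N)$. The normalizations
of Sections \ref{sec:ring} and \ref{sec:key} apply to any Pfaffian
presentation of $R'$, and they preserve $I$. So we may assume that
$(\wt z,\wt N)$ modulo $l$ has the form in Lemma \ref{lem:rec}.

For $j\le4$ write $f_j=\sum a_i\xi_i$. Then
$sf_j-\sum a_ih_i=\sum a_ig_i$ lies in $J$, which gives a syzygy of degree
$6$. The coefficient of $s$ in a lift of it shows that
$\wt f_j\in IP[l]$. Now \eqref{eq:P1} gives $\wt z_1=x_1$ and
$\wt z_2=x_2$, and \eqref{eq:P2} gives $\wt N_{12}\in IP[l]$. The quartic
Pfaffian also lies in $IP[l]$, since its product with $\wt z_3$ does. Take
$\wt z_3,\wt z_4,\wt N_{34},\wt N_{12}$ as the new $y_1,y_2,y_3,t$. The
hypotheses of Lemma \ref{lem:rec} now hold over $P[l]$.

Both $\wt R'$ and $\wt R$ are domains of dimension $n+4$, and
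$sx_1=\wt g_1$. So $\wt R'\to\wt R$ is injective. We have
$sI\wt R'\subset\wt R'$, and $s\notin\wt R'$ by reduction modulo $l$.
Therefore $\wt R$ is the unprojection. By Lemma \ref{lem:rec}, it is
defined by \eqref{eq:U} with the entries of $A,B,C$ in $\wt R_1$.

The fifteen coordinates of weight $1$ of $\UA$ thus map to $\wt R_1$. The
kernel of this linear map defines the section of $\UP$, and a complement to
its image gives the cone variables. If there are none, then
$n+5=\dim\wt R_1\le15$, so $\dim\wt R\le14$.
\end{proof}

\end{document}
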